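\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dloc}{d_{\mathrm{loc}}}

\begin{document}

\title{\bf\large A SHORT PROOF OF A LOCAL LIMIT BOUND\\ FOR STEIN COUPLINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Barbour, R\"ollin and
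Ross. The theorem bounds the error in translated Poisson approximation, in
total variation and in the local metric, for an integer valued random variable
that belongs to an approximate Stein coupling. The original argument rests on a
non-uniform estimate for the increments of the Poisson Stein solution, obtained
by analysing five cases. We show that what is needed can be read off from the
Stein equation itself. No bound on the size of Poisson probabilities is used,
and the resulting local bound has one term fewer and smaller constants.
\end{abstract}

\section{Introduction}

Local limit theorems for independent summands are traditionally proved with
characteristic functions; see \citet[Chapter~VII]{Petrov1975}. Under
dependence, Stein's method offers an alternative. \citet{Rollin2007} used it to
compare point probabilities with those of a translated Poisson distribution,
given an exchangeable pair with steps of size at most one.
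\citet{BRR2019} obtained a much more general bound, valid for any approximate
Stein coupling in the sense of \citet{Chen2010}. They applied it to permutation
statistics, random graphs and the Curie--Weiss model, and \citet{BBR2021} later
derived local limit theorems for occupancy models from it.

The technical core of \citet{BRR2019} is their Lemma~3.3, a non-uniform bound
on the increments of the solution of the Poisson Stein equation for a point
mass. Its proof writes these increments in terms of incomplete gamma integrals,
and distinguishes five cases. Their theorem then follows by combining the lemma
with quoted bounds on the Stein solutions, a quoted bound on the largest Poisson
probability, and an inequality of \citet{Rollin2007}.

In this paper, we prove the theorem without the case analysis and without
quoting any result. There are two observations. First, the Stein equation
expresses the increment of its solution in terms of the solution itself, so
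that the classical \emph{uniform} bound on the solution is already a
\emph{non-uniform} bound on the increment. Second, the increment is
multiplied by a centred random variable, so that the Poisson probability
appearing in the Stein equation drops out and never has to be estimated.

Using a Stein equation to pass between a solution and its derivative is a
familiar device. It is routine in normal approximation
\citep[Chapter~2]{CGS2011}, and \citet{Ernst2022} use it in deriving
non-uniform Stein factors for general targets, including the Poisson.
\citet{Cekanavicius2004} obtains local estimates by applying the Stein equation
recursively. Our contribution is to show that this device, together with
centring, replaces the hard part of \citet{BRR2019}. The overall scheme of the
proof remains that of their paper and of \citet{Rollin2007}.

\subsection{Translated Poisson distribution and smoothness}

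Given $\mu\in\mathbb{R}$ and $\sigma^2>0$, put $s:=\lfloor\mu-\sigma^2\rfloor$.
The \emph{translated Poisson distribution} $\TP(\mu,\sigma^2)$ is the law of
$s+Y$, where $Y$ has the Poisson distribution $\Po(\mu-s)$. For
$f\colon\Z\to\mathbb{R}$, we write $\Delta f(k):=f(k+1)-f(k)$ and
$\|f\|:=\sup_k|f(k)|$. The smoothness of an integer valued random variable $W$
is measured by
\[
  S_2(\law(W)) := \sup_{\|h\|\le1}\bigl|\E\Delta^2h(W)\bigr|.
\]

\subsection{Stein couplings}

Let $W$ have mean $\mu$ and variance $\sigma^2\in(0,\infty)$. The quadruple
$(W,W',G,R)$ is an \emph{approximate Stein coupling} if
\begin{equation}\label{coupling}
  \E[G(f(W')-f(W))] = \E[(W-\mu)f(W)]+\E[Rf(W)]
\end{equation}
whenever the expectations exist. We write $D:=W'-W$ throughout, and $GD$ is
understood to be integrable, as is needed to state the theorem. If
$\E R^2<\infty$, the choices $f(k)=1$ and $f(k)=k-\mu$ give
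\begin{equation}\label{moments}
  \E R=0 \qquad\text{and}\qquad \E[GD]=\sigma^2+\E[R(W-\mu)].
\end{equation}

\section{Main result}

For distributions $P$ and $Q$ on $\Z$, let
\[
  \dtv(P,Q):=\sup_{A\subseteq\Z}|P(A)-Q(A)|,\qquad
  \dloc(P,Q):=\sup_{a\in\Z}|P\{a\}-Q\{a\}|.
\]

\begin{theorem}\label{main}
Suppose that $(W,W',G,R)$ is an approximate Stein coupling in which $W$ and
$W'$ take integer values, and $W$ has mean $\mu$ and variance $\sigma^2$. Take
any sigma-algebras $\F_1\supseteq\sigma(W)$ and $\F_2\supseteq\sigma(G,D)$, and
put
\begin{gather*}
  \Psi:=\bigl|\E[GD\mid\F_1]-\E[GD]\bigr|,\qquad
  \Upsilon:=\E\bigl[|GD(D-1)|\,S_2(\law(W\mid\F_2))\bigr],\\
  r:=\sqrt{\E R^2},\qquad q:=\sup_{a\in\Z}\Prob(W=a),\qquad
  \psi:=\sup_{a\in\Z}\E\bigl[\Psi\,\I[W=a]\bigr].
\end{gather*}
Then
\begin{align}
  \dtv\bigl(\law(W),\TP(\mu,\sigma^2)\bigr)
    &\le \frac{\E\Psi}{\sigma^2}+\frac{2r}{\sigma}
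       +\frac{2(\Upsilon+1)}{\sigma},\label{tv}\\
  \dloc\bigl(\law(W),\TP(\mu,\sigma^2)\bigr)
    &\le \frac{\E[\Psi|W-\mu|]}{\sigma^4}+\frac{\psi}{\sigma^2}
       +\frac{r(1+\sigma q)}{\sigma^2}
       +\frac{\Upsilon/2+2}{\sigma^2}.\label{loc}
\end{align}
Moreover, \eqref{loc} remains true if the first term on its right-hand side is
replaced by $\psi/\sigma^2$.
\end{theorem}

This contains Theorem~2.1 of \citet{BRR2019}, with its constants. The
hypotheses and the bound \eqref{tv} are the same as theirs. Their bound on
$\dloc$ is
\[
  \frac{\E\Psi}{\sigma^3\sqrt{2e}}+\frac{\E[\Psi|W-\mu|]}{\sigma^4}
  +\frac{\psi}{\sigma^2}
  +\frac{r}{\sigma^2}\Bigl(2+\frac1{\sqrt{2e}}+\sigma q\Bigr)
  +\frac{2(\Upsilon+1)}{\sigma^2},
\]
which dominates the right-hand side of \eqref{loc} term by term.

\begin{remark}
The last assertion of the theorem shows that, at the price of doubling the
term in $\psi$, the first two terms of the original bound can both be omitted.
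This version needs no non-uniform estimate at all, since its proof does not use
Lemma~\ref{key}.
\end{remark}

The next section contains the whole proof.

\section{Proof of Theorem~\ref{main}}

\subsection{Preliminaries}

Both metrics are at most $1$, so we may assume that $\sigma\ge1$ and that $r$
and $\Upsilon$ are finite. Subtracting the integer $s$ from $W$ and $W'$
preserves \eqref{coupling}, and changes neither the distances nor the bounds.
We may therefore also assume that $s=0$, so that
\[
  1\le\sigma^2\le\mu<\sigma^2+1
  \qquad\text{and}\qquad \pi:=\TP(\mu,\sigma^2)=\Po(\mu).
\]
Write $\pi_k:=\pi\{k\}$. For $A\subseteq\Z$, let $f_A(k):=0$ for $k\le0$, and
\[
  f_A(k+1):=\frac1{\mu\pi_k}\sum_{j=0}^k\pi_j\bigl(\I[j\in A]-\pi(A)\bigr),
  \qquad k\ge0.
\]
Because $\mu\pi_{k-1}=k\pi_k$, this function solves the Stein equation
\begin{equation}\label{stein}
  \mu\Delta f_A(k)-(k-\mu)f_A(k)=\I[k\in A]-\pi(A),\qquad k\ge0;
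\end{equation}
for $k<0$, the left-hand side is zero. With $f_a:=f_{\{a\}}$, we have
$f_A=\sum_{a\in A}f_a$ and $f_{A^c}=-f_A$.

\subsection{Bounds on the Stein solutions}

The first lemma is classical; see \citet[Lemma~1.1.1]{BHJ1992} and
\citet[Lemma~3.7]{Rollin2007}. We include its proof for completeness.

\begin{lemma}\label{shape}
For $a\in\Z$, we have $\Delta f_a(k)\le0$ for all $k\ne a$, and
\begin{equation}\label{jump}
  \sum_{k\ne a}|\Delta f_a(k)|=\Delta f_a(a)\le1/\mu.
\end{equation}
Furthermore, $\|f_a\|\le1/\mu$, and $\|\Delta f_A\|\le1/\mu$ for all
$A\subseteq\Z$.
\end{lemma}

\begin{proof}
If $a<0$, then $f_a=0$, so let $a\ge0$. For $k\ge0$, put
\[
  L(k):=\sum_{j\le k}\frac{\pi_j}{\pi_k}
       =\sum_{i=0}^k\frac{k(k-1)\cdots(k-i+1)}{\mu^i},\qquad
  U(k):=\sum_{j>k}\frac{\pi_j}{\pi_k}
       =\sum_{i\ge1}\frac{\mu^i}{(k+1)\cdots(k+i)},
\]
and let $L(k):=0$ for $k<0$. Term by term, $L$ increases and $U$ decreases to
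zero. Now $\mu f_a(k+1)$ equals $-\pi_aL(k)$ for $k<a$, and $\pi_aU(k)$ for
$k\ge a$. Thus $f_a$ descends from $0$ to $f_a(a)$, jumps up to $f_a(a+1)$, and
then descends to $0$. The jump satisfies
\[
  \mu\Delta f_a(a)=\pi_a\bigl(U(a)+L(a-1)\bigr)
  \le\pi_a\bigl(U(a)+L(a)\bigr)=1,
\]
which proves the claims about $f_a$. Finally,
$\Delta f_A(k)=\sum_{a\in A}\Delta f_a(k)\le\Delta f_k(k)\le1/\mu$, and the
same inequality for $A^c$ gives $-\Delta f_A(k)\le1/\mu$.
\end{proof}

The two remaining estimates come from solving \eqref{stein} for one or the
other of the terms on its left-hand side.

\begin{lemma}\label{key}
For all $a,k\in\Z$ and $A\subseteq\Z$,
\begin{gather}
  |\mu\Delta f_a(k)+\pi_a|\le\I[k=a]+|k-\mu|/\mu,\label{nonunif}\\
  \|f_A\|\le4/\sigma.\label{sup}
\end{gather}
\end{lemma}

\begin{proof}
For $k\ge0$, \eqref{stein} says that
$\mu\Delta f_a(k)+\pi_a=\I[k=a]+(k-\mu)f_a(k)$, and $\|f_a\|\le1/\mu$ gives
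\eqref{nonunif}. For $k<0$, the left-hand side of \eqref{nonunif} is
$\pi_a\le1<|k-\mu|/\mu$.

Similarly, \eqref{stein} and $\|\Delta f_A\|\le1/\mu$ give
$|l-\mu|\,|f_A(l)|\le2$ for all $l\in\Z$. Given $k$, let $l$ be reached from $k$
by $\lceil\sigma\rceil\le2\sigma$ steps away from $\mu$. Then
$|l-\mu|\ge\sigma$, so $|f_A(k)|\le|f_A(l)|+2\sigma/\mu\le4/\sigma$.
\end{proof}

\begin{remark}
Inequality \eqref{nonunif} takes the place of Lemma~3.3 of \citet{BRR2019}.
Inserting the bound $\pi_a\le(2e\mu)^{-1/2}$ of
\citet[Proposition~A.2.7]{BHJ1992} recovers the form of that lemma that is used
in their proof, but we shall not need this. The constant in \eqref{sup} is
crude, but sufficient; \citet{Eichelsbacher2026} shows that
$\|f_A\|\le(2\mu)^{-1/2}$.
\end{remark}

\subsection{Completing the proof}

Let $\Theta:=\E[GD\mid\F_1]-\E[GD]$, so that $|\Theta|=\Psi$ and $\E\Theta=0$.
The following inequality serves for both metrics. It is a streamlined form of
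\citet[(3.18)]{Rollin2007} and \citet[Lemma~3.5]{BRR2019}.

\begin{lemma}\label{basic}
For $A\subseteq\Z$ and $f=f_A$,
\begin{equation}\label{five}
  |\Prob(W\in A)-\pi(A)|
  \le\bigl|\E[\Theta\Delta f(W)]\bigr|+\sigma r\bigl|\E\Delta f(W)\bigr|
     +\bigl|\E[Rf(W)]\bigr|+\frac{\Upsilon\|f\|}{2}+\frac2{\sigma^2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $f$ is bounded and $|f(W')-f(W)|\le|D|/\mu$, all the expectations below
exist. Put $\rho:=\E[G(f(W')-f(W)-D\Delta f(W))]$. Using \eqref{coupling}, then
conditioning on $\F_1$ and using \eqref{moments}, we obtain
\begin{align*}
  &\E[\mu\Delta f(W)-(W-\mu)f(W)]
    =\E[(\mu-GD)\Delta f(W)]+\E[Rf(W)]-\rho\\
  &\qquad=-\E[\Theta\Delta f(W)]
     +\bigl(\mu-\sigma^2-\E[R(W-\mu)]\bigr)\E\Delta f(W)+\E[Rf(W)]-\rho.
\end{align*}
By \eqref{stein} and Chebyshev's inequality, the left-hand side differs from
$\Prob(W\in A)-\pi(A)$ by at most $\Prob(W<0)\le\sigma^2/\mu^2\le\sigma^{-2}$.
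Also $|(\mu-\sigma^2)\E\Delta f(W)|\le\sigma^{-2}$ and
$|\E[R(W-\mu)]|\le\sigma r$. It remains to show that
$|\rho|\le\Upsilon\|f\|/2$.

For $d\in\Z$, let $\varphi(d):=\E[f(W+d)\mid\F_2]$, so that
$\|\Delta^2\varphi\|\le K:=\|f\|\,S_2(\law(W\mid\F_2))$. The two functions
\[
  d\mapsto \tfrac12Kd(d-1)\pm\bigl(\varphi(d)-\varphi(0)-d\,\Delta\varphi(0)\bigr)
\]
are convex on $\Z$ and vanish at $0$ and $1$, so they are non-negative. As
$(G,D)$ is $\F_2$-measurable,
\[
  |\rho|=\bigl|\E\bigl[G\bigl(\varphi(D)-\varphi(0)-D\,\Delta\varphi(0)\bigr)\bigr]\bigr|
  \le\tfrac12\E\bigl[|GD(D-1)|\,K\bigr]=\tfrac12\Upsilon\|f\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For \eqref{tv}, take $f=f_A$ and extend it to $\mathbb{R}$ by linear
interpolation. By Lemma~\ref{shape}, it is Lipschitz with constant
$\sigma^{-2}$. Since $\E R=0$,
\[
  \bigl|\E[Rf(W)]\bigr|=\bigl|\E[R(f(W)-f(\mu))]\bigr|
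  \le\sigma^{-2}\,\E|R(W-\mu)|\le r/\sigma.
\]
With \eqref{sup}, the five terms in \eqref{five} are therefore at most
$\E\Psi/\sigma^2$, $r/\sigma$, $r/\sigma$, $2\Upsilon/\sigma$ and $2/\sigma$,
respectively.

For \eqref{loc}, take $f=f_a$. Since $\E\Theta=0$, \eqref{nonunif} gives
\[
  \bigl|\E[\Theta\Delta f(W)]\bigr|
  =\frac1\mu\bigl|\E\bigl[\Theta\,(\mu\Delta f(W)+\pi_a)\bigr]\bigr|
  \le\frac{\psi}{\sigma^2}+\frac{\E[\Psi|W-\mu|]}{\sigma^4}.
\]
By \eqref{jump}, the positive and negative parts of the series
$\sum_k\Prob(W=k)\Delta f(k)$ are each at most $q/\mu$, so
$|\E\Delta f(W)|\le q/\sigma^2$. As $\|f\|\le\sigma^{-2}$, the other four terms
in \eqref{five} are at most $rq/\sigma$, $r/\sigma^2$, $\Upsilon/(2\sigma^2)$
and $2/\sigma^2$, and \eqref{loc} follows.

For the last assertion, use \eqref{jump} to bound the first term in
\eqref{five} instead by
\[
  \sum_k\E\bigl[\Psi\,\I[W=k]\bigr]\,|\Delta f_a(k)|\le2\psi/\sigma^2.\qedhere
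\]
\end{proof}

\end{document}
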